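\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{theoremL}{Theorem}
\renewcommand{\thetheoremL}{\Alph{theoremL}}

\def \s {\sigma}
\def \r {\rho}
\def \la {\langle}
\def \ra {\rangle}
\def \M {\mathcal{M}}
\def \D {\mathcal{D}}
\def \al {\alpha}
\def \bt {\beta}
\def \g {\gamma}
\def \mm {\mathfrak{m}}
\def \ZZ {\mathbb{Z}}
\def \F {\mathbb{F}}
\def \ov {\overline}

\begin{document}

\begin{center}
{\Large \bf Moufang loops that contain a Paige loop}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that a simple Moufang loop containing a Paige loop of characteristic other than $2$ is
itself a Paige loop. No finiteness or linearity condition is imposed. More generally, we determine the
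normal closure of such a Paige subloop in an arbitrary Moufang loop, and we deduce a Nullstellensatz
for equations over Paige loops.
\end{abstract}

\section{Introduction}

The Lagrange and Sylow theorems for finite Moufang loops \cite{gz_lagr,gh,gz_syl} were made possible by
Liebeck's theorem \cite{lie}. It says that every finite nonassociative simple Moufang loop is a
{\it Paige loop} $M(F)$, the loop of split octonions of norm $1$ over a field $F$ taken modulo $\pm1$
\cite{pai}. Hall \cite{hal_lf} extended this to locally finite loops. Both results depend on the
classification of finite simple groups, and the description of simple Moufang loops without a
finiteness condition is an open problem. One complication is visible at the outset. The real division
octonions of norm $1$, modulo $\pm1$, form a simple Moufang loop which is not a Paige loop. (It is
missing from the classification announced in \cite{san}.) The $240$ integral units show that this loop
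contains $M(\F_2)$. So a simple loop can contain a Paige loop without being one.

Our main result is that this cannot happen outside characteristic $2$.

\begin{theoremL}\label{tha}
Let $Q$ be a simple Moufang loop containing $M(F)$, where $F$ is a field of characteristic other than
$2$. Then $Q\cong M(K)$ for some field extension $K$ of $F$.
\end{theoremL}

Thus, for an odd prime $p$, the Paige loops of characteristic $p$ are recognized among {\it all} simple
Moufang loops by the single finite subloop $M(\F_p)$. To our knowledge, this is the first
classification theorem for simple Moufang loops that assumes no local finiteness, linearity or
topology. The proof does not use the classification of finite simple groups.

Theorem \ref{tha} comes from a structural theorem for arbitrary Moufang loops. For a commutative ring
$R$, let $M(R)$ be the loop attached by triality to the adjoint elementary Chevalley group of type
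$D_4$ over $R$ (see Section \ref{sec_tri}). If $R$ is a field, this is the Paige loop.

\begin{theoremL}\label{thb}
Let $\Lambda\ne0$ be a commutative ring in which $2$ is invertible, let $Q$ be a Moufang loop containing
$M(\Lambda)$, and let $N$ be the normal closure of $M(\Lambda)$ in $Q$. Then there are a commutative
ring $R\supseteq\Lambda$ and an epimorphism $N\to M(R)$ which is the natural embedding on $M(\Lambda)$
and whose kernel is central in $N$.
\end{theoremL}

This is a counterpart for loops of the Kronecker factorization theorem of Kaplansky and Jacobson
\cite{kap,jac}, by which an alternative algebra containing a Cayley algebra $\mathbb O$ with the same
identity has the form $\mathbb O\otimes R$. For loops there is an extra difficulty: no addition is
given, and the additive group of $R$ has to be produced from the Moufang law.

Another consequence is a Nullstellensatz.

\begin{theoremL}\label{thc}
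Let $F$ be a field of characteristic other than $2$. If a finite system of loop equations with
coefficients in $M(F)$ has a solution in some Moufang loop containing $M(F)$, then it has a solution in
$M(F')$ for a finite extension $F'$ of $F$.
\end{theoremL}

In particular, if $F$ is algebraically closed then $M(F)$ is algebraically closed in the class of all
Moufang loops. By contrast, a nontrivial algebraically closed group contains every finite group, and so
is never linear.

We work in the group with triality $G$ attached to $Q$ by Glauberman and Doro \cite{gla,dor}. A root
element of the subgroup corresponding to $M(\Lambda)$ turns out to commute with its conjugate by every
triality involution, including those that come from outside $M(\Lambda)$. Commutators of these
conjugates generate abelian subgroups of $G$, and suitable intersections of the latter are the root
subgroups of a group of type $D_4$ over a ring. The triality identity then forces this group to be
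normal in $G$. The use of root elements is in the spirit of Timmesfeld \cite{tim}. Lemma \ref{three} is
essentially the simplest case of Sidki's weak commutativity \cite{sid}. The passage from root subgroups
to a ring follows the theory of root graded groups \cite{shi,vor}.

We do not classify all simple Moufang loops, and characteristic $2$ is not treated here. We conjecture
that Theorem \ref{tha} holds for every field $F\ne\F_2$. It would also be interesting to know whether,
for nonassociative $Q$ and large enough $F$, the subloop $M(F)$ can be replaced by $PSL_2(F)$.

\section{Preliminaries}

Loops and groups may be infinite. All rings are commutative and contain $1$ and $\frac12$. In a group,
$x^y=y^{-1}xy$, $x^{-y}=(x^{-1})^y$ and $[x,y]=x^{-1}x^y$. An abelian group is {\it $2$-divisible} if
each of its elements is a square.

Let $\Phi$ be the root system of type $D_4$, with $(\al,\al)=2$ for $\al\in\Phi$. Let $\bt_0$ be the
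highest root, and let $\bt_1,\bt_2,\bt_3$ be the simple roots orthogonal to it. Then
$$
\Phi=\{\pm\bt_0,\ \pm\bt_1,\ \pm\bt_2,\ \pm\bt_3\}\ \cup\ \{\tfrac12(\pm\bt_0\pm\bt_1\pm\bt_2\pm\bt_3)\}.
$$
Let $S\cong S_3$ be the group of diagram symmetries. Its involutions are $\s_1,\s_2,\s_3$, where $\s_i$
fixes $\bt_0$ and $\bt_i$. The group $Aut(\Phi)$ is the semidirect product of the Weyl group and $S$,
and is a reflection group of type $F_4$. Its reflections are the $s_\al$, $\al\in\Phi$, and the
reflections in the vectors $\bt-\g$, where $\bt,\g$ are orthogonal roots.

A {\it frame} is a set of four mutually orthogonal roots. The group $Aut(\Phi)$ is transitive on
ordered frames, and on ordered pairs of roots with inner product $-1$. Every root $\al$ is the half-sum
of a frame $\{\g_0,\g_1,\g_2,\g_3\}$. The following facts are read off from the list of roots.

\begin{itemize}
\item[(R1)] The roots having inner product $1$ with $\al$ are the $\g_i$ and the $\al-\g_i$. The roots
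orthogonal to $\al$ are the $\al-\g_i-\g_j$, $i\ne j$.
\item[(R2)] Exactly two frames have half-sum $\al$, namely $\{\g_i\}$ and $\{\al-\g_i\}$. They are
interchanged by $s_\delta$, where $\delta=\al-\g_0-\g_1$.
\item[(R3)] The stabilizer of $\al$ in $Aut(\Phi)$ is generated by the $s_\delta$ with
$\delta\perp\al$ and the reflections in the vectors $\g_i-\g_j$.
\end{itemize}

The {\it Steinberg group} $St(R)$ has generators $x_\al(r)$, $\al\in\Phi$, $r\in R$, and relations
$x_\al(r)x_\al(s)=x_\al(r+s)$,
$$
[x_\al(r),x_\bt(s)]=\left\{\begin{array}{ll}
1, & \text{if}\ (\al,\bt)\geqslant0,\\
x_{\al+\bt}(c_{\al\bt}rs), & \text{if}\ (\al,\bt)=-1.
\end{array}\right.
$$
The structure constants $c_{\al\bt}=\pm1$ are chosen so that $S$ acts by
$x_\al(r)^\s=x_{\al\s}(r)$. We have
$$
w_\al:=x_\al(1)x_{-\al}(-1)x_\al(1)=x_{-\al}(-1)x_\al(1)x_{-\al}(-1)=w_{-\al}^{-1}.
$$
Conjugation by $w_\al$ takes $x_\bt(r)$ to $x_{\bt s_\al}(\pm r)$, with a sign independent of $r$.
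Conjugation by $w_\al^2$ takes $x_\bt(r)$ to $x_\bt((-1)^{(\al,\bt)}r)$. The $w_\al$ generate a group
that maps onto the Weyl group, with kernel generated by the $w_\al^2$. See \cite{ste} for these facts.
We write $E(R)$ for the adjoint elementary Chevalley group of type $D_4$. For a field $K$, it is the
simple group $P\Omega_8^+(K)$.

\begin{lemma}\label{known}
(i) The natural map $St(R)\to E(R)$ is the universal central extension of the perfect group $E(R)$, and
$E(R)$ has trivial center.

(ii) For every normal subgroup $H$ of $E(R)$ there is an ideal $I$ such that $H$ contains all
$x_\al(r)$ with $r\in I$ and has trivial image in $E(R/I)$.

(iii) For a field $K$, we have $Aut(E(K))=\widetilde E(K)\rtimes(S\times Aut(K))$, where
$\widetilde E(K)\leqslant E(\ov K)$ is the group of inner-diagonal automorphisms and $\ov K$ is the
algebraic closure of $K$.
\end{lemma}

{\it Proof.} For (i), see \cite{ls,lsv} (centrality), \cite{vks} (the Schur multiplier) and \cite{ah}
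(the center). For (ii), see \cite{vas,abe}. For (iii), see \cite{ste,hum}. $\blacktriangle$

\begin{lemma}\label{quot}
Let $\Delta$ be a homomorphic image of $St(R)$ in which $x_\al(r)\ne1$ whenever $r\ne0$. Then
$St(R)\to E(R)$ factors through $\Delta$, and the kernel of $\Delta\to E(R)$ is central. Every proper
normal subgroup of $\Delta$ lies in the kernel $\Delta_\mm$ of $\Delta\to E(R/\mm)$ for some maximal
ideal $\mm$.
\end{lemma}

{\it Proof.} Let $H$ be the kernel of $St(R)\to\Delta$, and let $I$ be the ideal given by Lemma
\ref{known}(ii) for the image of $H$ in $E(R)$. If $r\in I$ then $H$ contains $x_\al(r)c$ with $c$
central. Taking the commutator with $x_\bt(1)$, where $(\al,\bt)=-1$, gives
$x_{\al+\bt}(\pm r)\in H$. Hence $I=0$, and the first assertion follows. As $\Delta$ is perfect, a
proper normal subgroup of $\Delta$ has proper image in $E(R)$. Now apply Lemma \ref{known}(ii) again.
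$\blacktriangle$

\medskip
We also need two elementary computations.

\begin{lemma}\label{three}
Let $a,b,z$ be elements of a group with $[a,b]=1$. If each of $a$, $b$, $ab$ commutes with its conjugate
by $z$, then so does every element of $\la a,b\ra$.
\end{lemma}

{\it Proof.} The subgroups $\la a,b^z\ra$ and $\la b,a^z\ra$ centralize each other. Hence
$$[a^ib^j,(a^ib^j)^z]=[a^i,(b^z)^j]\,[b^j,(a^z)^i].$$
The case $i=j=1$ shows that $[a,b^z]=[b,a^z]^{-1}$ lies in both subgroups, so it is central in both.
The right-hand side is therefore $([a,b^z][b,a^z])^{ij}=1$. $\blacktriangle$

\begin{lemma}\label{braid}
Let $Y$ be an additive abelian group with automorphisms $x=1+n$ and $x'=1+n'$ such that $n^2=n'^2=0$ and
$xx'x=x'xx'$. Put $w=xx'x$.

(i) We have $n(1+w^2)=n'(1+w^2)$.

(ii) If $w^2=-1$ and $2Y=Y$, then $1=-nn'-n'n$. Consequently $Y=Yn\oplus Yn'$, $\ker n=Yn$, and $n$ maps
$Yn'$ isomorphically onto $Yn$.
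\end{lemma}

{\it Proof.} The braid relation says that $n+nn'n=n'+n'nn'$. Call this operator $\kappa$. It is
annihilated on both sides by $n$ and $n'$. Put $k=1+nn'+n'n$. Then $kn=nk=kn'=n'k=\kappa$, whence
$k^2=k$. Also $k\kappa=\kappa k=\kappa$ and $(n+n')^2=k-1$. From $w=k+(n+n')+\kappa$ we obtain
$$1+w^2=2k+6\kappa .$$
Both sides of (i) are thus equal to $2\kappa$. In (ii) we get $2\kappa=0$ and $2k=0$, so $k=0$. The
remaining claims follow from this and $n^2=n'^2=0$. $\blacktriangle$

\section{Groups with triality}\label{sec_tri}

Put $\s=\s_3$ and let $\r\in S$ have order $3$. A group $G$ with an action of $S$ is a {\it group with
triality} if $[g,\s][g,\s]^\r[g,\s]^{\r^2}=1$ for all $g\in G$. The set $\M(G)=\{[g,\s]\mid g\in G\}$ is
then a Moufang loop under the operation $m.n=m^{-\r}nm^{-\r^2}$. We use the following standard facts,
which hold for infinite loops as well \cite{dor,gz_lagr,gz_tri,hal_mem}.

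\begin{itemize}
\item[(T1)] An $S$-epimorphism $G\to G'$ with kernel $H$ induces a loop epimorphism
$\M(G)\to\M(G')$ with kernel $\M(H)=\M(G)\cap H$.
\item[(T2)] There is a functor $\D$ from Moufang loops to groups with triality such that
$\M(\D(Q))\cong Q$ naturally and $[\D(Q),S]=\D(Q)$.
\item[(T3)] If $M$ is a subloop of $\M(G)$, then $\Gamma=\la M\cup M^\r\ra$ is $S$-invariant,
$\M(\Gamma)=M$ and $[\Gamma,S]=\Gamma$.
\item[(T4)] If $G=[G,S]$, then the largest normal subgroup $Z_S(G)$ centralized by $S$ is central. For
two such groups, an isomorphism $\M(G)\to\M(G')$ is induced by an $S$-isomorphism
$G/Z_S(G)\to G'/Z_S(G')$.
\item[(T5)] For a field $K$, the group $E(K)$ has triality, and $\M(E(K))$ is the Paige loop $M(K)$,
compatibly with field extensions (see also \cite{nv}).
\end{itemize}

Every ring is a quotient of an integral domain, so (T5) implies that $E(R)$ has triality for every ring
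$R$. We define $M(R)=\M(E(R))$. The normal subgroup $[E(R),S]$ contains $x_{\bt_1}(-1)x_{\bt_2}(1)$,
which is nontrivial modulo every maximal ideal. By Lemma \ref{known} and (T4), we have $[E(R),S]=E(R)$
and $Z_S(E(R))=1$.

For the rest of this section, $G$ is any group with triality. Put $W=G\rtimes S$, let $D_i$ be the set of
$G$-conjugates of $\s_i$, and let $D=D_1\cup D_2\cup D_3$. An element of $D_i$ is said to have {\it type}
$i$. The triality identity is equivalent to the following condition \cite{lie,hal_mem}:
\begin{equation}\label{cube}
(de)^3=1\quad\text{whenever $d,e\in D$ have different types.}
\end{equation}
For such $d,e$, the element $f=d^e=e^d$ has the third type. We call $(d,e,f)$ a {\it triangle}. Every
permutation of a triangle is a triangle.

\begin{lemma}\label{tri}
Let $(d,e,f)$ be a triangle and let $m=d'd$, where $d'\in D$ has the same type as $d$. Then
$m=m^em^f=m^fm^e$. In particular, $m$ commutes with $m^e$.
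\end{lemma}

{\it Proof.} The element $de$ has order $3$ and inverse $df$. Also $m^{de}=m^{-e}$ and
$m^{df}=m^{-f}$. Since $m\cdot de=d'e$ has order $3$, we get $m\,m^{-f}m^{-e}=1$. Interchanging $e$ and
$f$ gives the other equality. $\blacktriangle$

\medskip
{\it Definition.} An element $\psi\in G$ is a {\it root element} if $[\psi,\psi^d]=1$ for all $d\in D$.

\medskip
The set of root elements is invariant under conjugation by $W$.

\begin{lemma}\label{chi}
Let $\psi$ be a root element and let $(d,e,f)$ be a triangle. Then $\chi=[\psi^d,\psi^e]$ commutes with
$\psi$, $d$ and $e$, and $\chi=[\psi^e,\psi^f]=[\psi^f,\psi^d]$.
\end{lemma}

{\it Proof.} Put $\psi_1=\psi^{de}$ and $\psi_2=\psi^{df}=\psi^{ed}$. The subgroups
$H_0=\la\psi,\psi_1,\psi_2\ra$ and $H_1=\la\psi^d,\psi^e,\psi^f\ra$ centralize each other, because each
generator of one is conjugate to each generator of the other by $d$, $e$ or $f$. So $H_0\cap H_1$ is
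central in $H_0H_1$.

Apply Lemma \ref{tri} to $m=d^\psi d=\psi^{-1}\psi^d$. Here $m^e=\psi^{-e}\psi_1$ and
$m^f=\psi^{-f}\psi_2$. The relation $[m,m^e]=1$ reads
$[\psi^{-1},\psi_1][\psi^d,\psi^{-e}]=1$. Both factors therefore lie in $H_0\cap H_1$. Hence $\chi$ is
central in $H_0H_1$ and equals $[\psi_1,\psi]$.

The relation $m=m^em^f$ reads $\psi^f\psi^e\psi^d=\psi_1\psi_2\psi$. So this element is central, and
$\psi_1\psi_2$ commutes with $\psi$. Thus $\chi=[\psi_1,\psi]=[\psi,\psi_2]=\chi^d$. Interchanging $d$
and $e$ shows that $\chi^e=\chi$. Conjugation by $de$ and $ed$ now gives the last assertion.
$\blacktriangle$

\medskip
Call a subgroup $\Psi\leqslant G$ {\it admissible} if it is locally cyclic, $2$-divisible, and consists
of root elements. Any two elements of such a $\Psi$ are powers of one root element. Hence
$[\Psi,\Psi^d]=1$ for $d\in D$, and Lemma \ref{chi} has the following consequence. For a triangle
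$(d,e,f)$, the expression
\begin{equation}\label{bil}
[\psi^d,\varphi^e]=[\psi^e,\varphi^f]=[\psi^f,\varphi^d]\qquad(\psi,\varphi\in\Psi)
\end{equation}
is bimultiplicative and symmetric in $\psi,\varphi$, and its values commute with $\Psi$, $d$ and $e$.
Note also that $(\psi^d)^g=\psi^{d^g}$ for $\psi\in\Psi$ and $g\in C_G(\Psi)$. This applies in
particular to $g\in\Psi^e$, for any $e\in D$.

For $d\in D_i$, put
$$
P_i=\bigcup_{e\in D\setminus D_i}\Psi^e,\qquad A_d=\la\,[y,x]\mid y\in\Psi^d,\ x\in P_i\,\ra .
$$
The next lemma is the source of the additive structure.

\begin{lemma}\label{abel}
Let $\Psi$ be admissible and let $d\in D_i$.

(i) The group $A_d$ is abelian and $2$-divisible. It is centralized by $d$, $\Psi$ and $\Psi^d$.

(ii) If $y\in\Psi^d$ and $x,x'\in P_i$, then $y$ commutes with $y^{xx'}$.

(iii) Let $a=[y,x']$ with $y\in\Psi^d$, $x'\in P_i$. If $e\in D\setminus D_i$ and $x\in\Psi^e$, then
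$[a,x]\in A_e$.
\end{lemma}

{\it Proof.} (i) The claim about centralizers follows from (\ref{bil}). Take $y\in\Psi^d$ and
$x,x'\in P_i$. Put
$$p=[y,x],\qquad q=[y,x'],\qquad y_{j,k}=y^{x^jx'^k}\quad(j,k\in\ZZ).$$
We have $y_{j,0}=yp^j$ and $y_{0,k}=yq^k$. For fixed $k$, the elements $y_{j,k}=(yp^j)^{x'^k}$ commute
and form a geometric progression in $j$. For fixed $j$, the element $y_{j,0}$ lies in $\Psi^{d'}$ with
$d'=d^{x^j}\in D_i$. So the elements $y_{j,k}=y_{j,0}[y_{j,0},x']^k$ commute and form a geometric
progression in $k$. Computing $y_{-1,-1}$ in two ways, we get
$$y_{-1,-1}=y_{0,-1}^2\,y_{1,-1}^{-1}=y_{0,-1}^2\,y_{1,0}^{-2}\,y_{1,1}=q^{-2}p^{-2}y_{1,1},$$
$$y_{-1,-1}=y_{-1,0}^2\,y_{-1,1}^{-1}=y_{-1,0}^2\,y_{0,1}^{-2}\,y_{1,1}=p^{-2}q^{-2}y_{1,1}.$$
Hence $p^2=[y^2,x]$ commutes with $q^2=[y^2,x']$. Any two elements of $\Psi^d$ are powers of $y^2$ for
some $y\in\Psi^d$. So any two generators of $A_d$ commute. Each generator is a square in $A_d$.

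(ii) Both $y=(y^x)^{x^{-1}}$ and $y^{xx'}$ lie in the abelian group $\la y^x\ra A_{d^x}$.

(iii) We have $a^x=y^{-x}y^{x'x}=[y,x]^{-1}\,a\,[y^{x'},x]$. By (i), $[y,x]$ commutes with $a$. Thus
$[a,x]=[y,x]^{-1}[y^{x'},x]$, and both factors lie in $A_e$. $\blacktriangle$

\section{Root subgroups}

From now on, $Q$ is a Moufang loop containing $M=M(\Lambda)$, where $\Lambda\ne0$ is a ring. Put
$G=\D(Q)$ and $\Gamma=\la M\cup M^\r\ra\leqslant G$. By (T3) and (T4), the subgroup $Z=Z_S(\Gamma)$ is
central in $\Gamma$ and $\Gamma/Z\cong E(\Lambda)$. The group $S$ acts trivially on
$\Gamma/[\Gamma,\Gamma]$, which is a quotient of $Z$. As $\Gamma=[\Gamma,S]$, it follows that $\Gamma$ is
perfect. By Lemma \ref{known}(i), there is a unique epimorphism $St(\Lambda)\to\Gamma$ over
$E(\Lambda)$. By uniqueness, it commutes with $S$. We keep the notation $x_\al(\lambda)$, $w_\al$ for
the images in $\Gamma$.

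Let $\Lambda_0$ be the image of $\ZZ[\frac12]$ in $\Lambda$, and put $X_\al=x_\al(\Lambda_0)$. The group
$\Omega=\la S,\,w_\al\mid\al\in\Phi\ra\leqslant W$ maps onto $Aut(\Phi)$ and permutes the $X_\al$
accordingly.

\begin{lemma}\label{adm}
Every $X_\al$ is admissible.
\end{lemma}

{\it Proof.} The group $X_\al$ is locally cyclic and $2$-divisible. By conjugation in $\Omega$, we may
take $\al=\frac12(\bt_0+\bt_1+\bt_2+\bt_3)$, which is fixed by $S$. The element
$$m=[x_{\bt_1}(1),\s_3]=x_{\bt_1}(-1)x_{\bt_2}(1)$$
commutes with $x_\al(\lambda)$. Conjugating $m$ by $x_{\al-\bt_1}(\pm\lambda)$ produces
$a=m\,x_\al(\lambda)$ and $b=m\,x_\al(-\lambda)$. Thus $a$, $b$ and $ab=m^2$ are products of two elements
of $D_3$. By Lemma \ref{tri}, each of them commutes with its conjugate by any $z\in D_1\cup D_2$. By
Lemma \ref{three}, so does $ab^{-1}=x_\al(2\lambda)$. Conjugating by $S$ gives the same for $z\in D_3$.
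$\blacktriangle$

\medskip
Let $\bt,\g$ be orthogonal roots. Some $\Omega$-conjugate $d\in D$ of $\s_1$ induces the reflection in
$\bt-\g$ on $\Phi$, and so interchanges $X_\bt$ and $X_\g$. The type of $d$ is given by the image of
this reflection in $S$. We call it the type of the pair $(\bt,\g)$. The pairs $(\bt_0,\pm\bt_i)$ have
type $i$. Indeed, if $\{i,j,k\}=\{1,2,3\}$ and $\delta=\frac12(\bt_0-\bt_i-\bt_j+\bt_k)$, then
$s_\delta$ takes $\bt_0-\bt_i$ to $\bt_j-\bt_k$.

Define $A(\bt,\g)$ to be the group $A_d$ formed with $\Psi=X_\bt$. Thus, if $(\bt,\g)$ has type $i$,
$$A(\bt,\g)=\la\,[X_\g,X_\bt^z]\mid z\in D\setminus D_i\,\ra .$$
These groups are permuted by $\Omega$ in the same way as the pairs of roots.

\begin{lemma}\label{prop_A}
Let $\{\g_0,\g_1,\g_2,\g_3\}$ be a frame, let $A=A(\g_0,\g_1)$, and let $d$ be as above for the pair
$(\g_0,\g_1)$.

(i) The group $A$ is abelian and $2$-divisible, and is centralized by $d$, $X_{\g_0}$ and $X_{\g_1}$.
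Moreover, $A=A(\g_1,\g_0)$.

(ii) Every element of $G$ that centralizes $X_{\g_0}$ and $X_{\g_1}$ normalizes $A$.

(iii) The group $A$ contains $x_\delta(\Lambda)$ for the four roots
$\delta=\frac12(\g_0+\g_1\pm\g_2\pm\g_3)$.
\end{lemma}

{\it Proof.} Item (i) follows from Lemma \ref{abel}(i), since $A=A^d=A(\g_1,\g_0)$. Item (ii) is clear
from the definition. In (iii) we may assume that $\g_i=\bt_i$ for all $i$ and that both signs are $+$.
Put $\eta=\delta-\bt_1-\bt_2$. The element $u=x_\eta(\lambda)$ centralizes $X_{\bt_0}$. Hence
$$g=x_{\bt_2}(1)^u=x_{\bt_2}(1)\,x_{\eta+\bt_2}(\pm\lambda)$$
lies in $X_{\bt_0}^z$ for some $z\in D_2$. So $A$ contains $[x_{\bt_1}(1),g]=x_\delta(\pm\lambda)$.
$\blacktriangle$

\medskip
The elements $t_i=w_{\bt_i}^2$, $i=1,2,3$, act in the same way on $\Gamma$. So they have the same image
in $E(\Lambda)$, and $c=t_1t_2^{-1}$ lies in $Z$ and is fixed by $S$. Applying $\s_3$ gives $c^2=1$.
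Applying $\r$ gives $c=t_2t_3^{-1}=t_3t_1^{-1}$, whence $c^3=1$. Therefore
$$t:=t_1=t_2=t_3 .$$
This element is fixed by $S$ and centralizes $X_{\pm\bt_i}$ for $i=0,1,2,3$. From now on we put
$\Psi=X_{\bt_0}$.

\begin{pro}\label{inv}
The element $t$ inverts each of the groups $A(\bt_0,\pm\bt_i)$, $i=1,2,3$.
\end{pro}

{\it Proof.} Since $t$ commutes with $S$ and with $w_{\bt_1}$, it is enough to consider
$A=A(\bt_0,\bt_1)$. Put
$$A'=A(\bt_0,-\bt_1),\qquad x=x_{\bt_1}(1),\qquad x'=x_{-\bt_1}(-1),\qquad w=w_{\bt_1}.$$
Both $A$ and $A'$ are normalized by $t$. Let $d\in\Omega$ be a $\Gamma$-conjugate of $\s_1$ that induces
the reflection in $\bt_0-\bt_1$. For $\psi\in\Psi$ and $z\in D_2\cup D_3$, define
$$a(z)=[\psi^z,x]\in A,\qquad a'(z)=[\psi^z,x']\in A',\qquad \nu(z)=a(z)\,a(z)^t .$$
By bimultiplicativity in (\ref{bil}), the elements $a(z)$ generate $A$ as $\psi$ and $z$ vary. So we must
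show that $\nu(z)=1$. We keep $\psi$ fixed until the end of the proof.

{\it Step 1: $\nu(z)=a'(z)\,a'(z)^t$.} Put $h=\psi^z$ and let $Y$ be generated by the six conjugates
$h^s$, where $s$ runs over the hexagon
$$1,\quad x,\quad xx',\quad w=xx'x=x'xx',\quad x'x,\quad x'.$$
Adjacent vertices differ by a right factor $x^{\pm1}$ or $x'^{\pm1}$. Opposite vertices differ by
$w=x^2\cdot x'^x$, by $x'^x$, or by $x^{x'}$. So for any two vertices $s,s'$, one of $s^{-1}s'$,
$s'^{-1}s$ is a product of at most two elements of $\bigcup_{e\in D_1}\Psi^e$. By Lemma \ref{abel}(ii),
$Y$ is abelian. The six vertices split into three pairs $\{s,sx\}$, and $[h^s,x]$ commutes with $x$ by
(\ref{bil}). Hence $x$ normalizes $Y$ and $(x-1)^2=0$ on $Y$. The same holds for $x'$. As $t=w^2$, the
claim is Lemma \ref{braid}(i) applied to $h$.

{\it Step 2: $\nu(z)$ is centralized by $\Gamma$ and $d$.} Let $\Sigma$ be the union of $\Psi$,
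$\{x,x'\}$ and the four groups $x_\delta(\Lambda)$ with $\delta=\frac12(\bt_0+\bt_1\pm\bt_2\pm\bt_3)$.
Note that
\begin{equation}\label{gen}
\Gamma=\la\Sigma,\ x'^d\ra .
\end{equation}
Indeed, $x'^d=x_{-\bt_0}(\pm1)$, so the right-hand side contains $w_{\bt_0}$ and $w_{\bt_1}$. It
therefore contains $x_\delta(\Lambda)$ for all sixteen roots
$\delta=\frac12(\pm\bt_0\pm\bt_1\pm\bt_2\pm\bt_3)$, and these groups generate $\Gamma$. By Step 1, we have
$\nu(z)\in A\cap A'$. By Lemma \ref{prop_A}, this intersection is centralized by $\Sigma$ and $d$. Now
use (\ref{gen}).

{\it Step 3: $\nu(z^d)=\nu(z)^{-1}$.} Write $x=\varphi^d$ with $\varphi\in\Psi$. Formula (\ref{bil}) for
the triangle $(z,d,z^d)$, together with its symmetry, gives
$$a(z)=[\psi^z,\varphi^d]=[\varphi^d,\psi^{z^d}]=a(z^d)^{-1}.$$

{\it Step 4: $\nu(z^g)=\nu(z)$ for $g\in\Gamma$.} The elements $g\in G$ that satisfy this for all
$z\in D_2\cup D_3$ form a subgroup $C$. By Step 3, $C$ is normalized by $d$. An element
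$g\in\Sigma\setminus\{x'\}$ centralizes $\Psi$, $x$ and $A$, so $a(z^g)=a(z)^g=a(z)$. Likewise
$a'(z^{x'})=a'(z)$. By Step 1, we get $\Sigma\subseteq C$. Hence $\Gamma\leqslant C$ by (\ref{gen}).

Finally, $\s_1=d\cdot d\s_1$ with $d\s_1\in\Gamma$. Steps 3 and 4 give $\nu(z^{\s_1})=\nu(z)^{-1}$. On
the other hand, $\s_1$ centralizes $\psi$, $x$ and $t$, so $\nu(z^{\s_1})=\nu(z)^{\s_1}$, and this equals
$\nu(z)$ by Step 2. Thus $\nu(z)^2=1$ for every choice of $\psi$. Since $\nu(z)$ is multiplicative in
$\psi$ and $\Psi$ is $2$-divisible, $\nu(z)=1$. $\blacktriangle$

\begin{lemma}\label{split}
Let $\{\g_0,\g_1,\g_2,\g_3\}$ be a frame and let $A=A(\g_0,\g_1)$. Then $w_{\g_2}^2$ inverts $A$, and
$$A=\big(A\cap A(\g_0,\g_2)\big)\times\big(A\cap A(\g_0,-\g_2)\big).$$
The first factor is $C_A(x_{\g_2}(1))$, and $a\mapsto[a,x_{\g_2}(1)]$ maps the second factor
isomorphically onto the first. The projections onto the factors are polynomials in the operators
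$x_{\pm\g_2}(\pm1)$.
\end{lemma}

{\it Proof.} We may assume that $\g_i=\bt_i$ for all $i$. Then $w_{\g_2}^2=t$ inverts $A$ by Proposition
\ref{inv}. The elements $x_{\bt_2}(1)$ and $x_{-\bt_2}(-1)$ normalize $A$. Let them act as $1+n$ and
$1+n'$. By Lemmas \ref{abel}(iii) and \ref{prop_A}(i),
$$An\leqslant A\cap A(\bt_0,\bt_2)\leqslant\ker n,\qquad An'\leqslant A\cap A(\bt_0,-\bt_2)\leqslant\ker n'.$$
So $n^2=n'^2=0$. Lemma \ref{braid}(ii) applies, and all these inclusions are equalities.
$\blacktriangle$

\medskip
For a frame $\{\g_0,\g_1,\g_2,\g_3\}$, put
$$
U(\g_0,\g_1,\g_2,\g_3)=A(\g_0,\g_1)\cap A(\g_0,\g_2)\cap A(\g_0,\g_3).
$$
This expression is symmetric in $\g_1,\g_2,\g_3$. By Lemma \ref{split}, it equals the centralizer of
$x_{\g_2}(1)$ and $x_{\g_3}(1)$ in $A(\g_0,\g_1)$, so it is also symmetric in $\g_0,\g_1$. Hence it
depends only on the frame, and it lies in every $A(\g_i,\g_j)$. Apply Lemma \ref{split} to $\g_2$ and to
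$\g_3$, whose root elements commute. We find that $A(\g_0,\g_1)$ is the direct product of the four groups
$U(\g_0,\g_1,\pm\g_2,\pm\g_3)$, and that
\begin{equation}\label{two}
A(\g_0,\g_1)\cap A(\g_0,\g_2)=U(\g_0,\g_1,\g_2,\g_3)\times U(\g_0,\g_1,\g_2,-\g_3).
\end{equation}
Commutation with $x_{\g_3}(1)$ annihilates the first factor in (\ref{two}) and maps the second
isomorphically onto the first.

\begin{lemma}\label{roots}
The group $U(\g_0,\g_1,\g_2,\g_3)$ depends only on the half-sum $\al$ of the frame. Denote it by
$U_\al$. These groups are permuted by $\Omega$ in the same way as the roots, and the following hold.

(i) $x_\al(\Lambda)\leqslant U_\al$.

(ii) If $(\al,\bt)\geqslant0$ then $[U_\al,U_\bt]=1$.

(iii) If $(\al,\bt)=-1$ then $[U_\al,U_\bt]\leqslant U_{\al+\bt}$, and $u\mapsto[u,x_\bt(1)]$ is an
isomorphism $U_\al\to U_{\al+\bt}$.
\end{lemma}

{\it Proof.} Let $\delta=\al-\g_0-\g_1$. By Lemma \ref{prop_A}(iii), we have
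$x_\delta(\Lambda)\leqslant A(\g_2,\g_3)$ and $x_{-\delta}(\Lambda)\leqslant A(\g_0,\g_1)$. These two
abelian groups both contain $U(\g_0,\g_1,\g_2,\g_3)$, which is therefore centralized by $w_\delta$. By
(R2), the two frames with half-sum $\al$ give the same group. Item (i) follows from Lemma
\ref{prop_A}(iii).

(ii) By (R1) and (R2), a frame for $\bt$ can be obtained from one of the frames for $\al$ by changing at
most two signs. So $U_\al$ and $U_\bt$ lie in a common abelian group $A(\g_i,\g_j)$.

(iii) By (R1) and (R2), $\al$ is the half-sum of a frame $\{\g_0,\g_1,\g_2,-\bt\}$. With $\g_3=\bt$, the
group in (\ref{two}) is $B=U_{\al+\bt}\times U_\al$. This gives the second claim. Let $u\in U_\bt$. By (i)
and (ii), $u$ centralizes $X_{\g_0}$, $X_{\g_1}$ and $X_{\g_2}$. So $u$ normalizes $B$ by Lemma
\ref{prop_A}(ii). It also centralizes $x_\bt(1)$ and $U_{\al+\bt}$. Thus, for $b\in B$,
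$$[[b,u],x_\bt(1)]=[[b,x_\bt(1)],u]=1,$$
and hence $[b,u]\in U_{\al+\bt}$. $\blacktriangle$

\medskip
Put $\Delta=\la U_\al\mid\al\in\Phi\ra$. It is an $S$-invariant subgroup of $G$ containing $\Gamma$ and
all the groups $A(\bt,\g)$.

\begin{pro}\label{ring}
There are a ring $R\supseteq\Lambda$ and an $S$-epimorphism $St(R)\to\Delta$ which is compatible with
$St(\Lambda)\to\Gamma$ and maps $x_\al(R)$ isomorphically onto $U_\al$ for all $\al$.
\end{pro}

{\it Proof.} We first show that an element of $\Omega$ fixing a root $\al$ either centralizes or inverts
$U_\al$. By (R3), the stabilizer of $\al$ in $\Omega$ is generated by elements of three kinds: the
$w_\delta$ with $\delta\perp\al$, elements $d$ as in Lemma \ref{prop_A} for the pairs $(\g_i,\g_j)$ in a
frame for $\al$, and the $w_\g^2$ with $\g\in\Phi$. Those of the first two kinds centralize $U_\al$, by
Lemmas \ref{roots}(ii) and \ref{prop_A}(i). If $(\g,\al)=\pm1$, then $w_\g^2$ inverts $U_\al$ by (R1) and
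Lemma \ref{split}. Finally, if $(\al,\bt)=1$, then $w_{\pm\al}^2$ inverts both $U_{\al-\bt}$ and
$x_\bt(1)$. So it centralizes $U_\al=[U_{\al-\bt},x_\bt(1)]$.

Let $R$ be the group $U_{\bt_0}$ written additively, and identify $\Lambda$ with
$x_{\bt_0}(\Lambda)\leqslant R$. For $\al\in\Phi$, choose $\omega\in\Omega$ with
$x_{\bt_0}(1)^\omega=x_\al(1)$. Conjugation by $\omega$ gives an isomorphism $R\to U_\al$. It is
independent of $\omega$, by the previous paragraph and since $1\ne-1$ in $\Lambda$. We denote it by
$r\mapsto x_\al(r)$, which agrees with the old notation on $\Lambda$. Every $\omega\in\Omega$ now acts by
$x_\al(r)^\omega=x_{\al\omega}(\pm r)$, with the same sign as for $r=1$. In particular,
$x_\al(r)^\s=x_{\al\s}(r)$ for all $\s\in S$.

For $(\al,\bt)=-1$, define a product on $R$ by
$$[x_\al(r),x_\bt(s)]=x_{\al+\bt}(c_{\al\bt}\,rs).$$
It is biadditive by Lemma \ref{roots}, and it extends the product of $\Lambda$. It does not depend on the
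pair $(\al,\bt)$, because $\Omega$ is transitive on such pairs. Comparing $(\al,\bt)$ with $(\bt,\al)$
shows that it is commutative. If $\al,\bt,\g$ are consecutive simple roots of a subsystem $A_3$, then
$\la U_\al,U_\bt,U_\g\ra$ is nilpotent of class $3$ and $[U_\al,U_\g]=1$. The Hall--Witt identity gives
$$[[x_\al(r),x_\bt(s)],x_\g(u)]=[x_\al(r),[x_\bt(s),x_\g(u)]],$$
which is associativity. Lastly, $r\mapsto r\cdot1$ is injective by Lemma \ref{roots}(iii), and
$(r\cdot1)\cdot1=r\cdot1$. So $r\cdot1=r$. Thus $R$ is a ring, and the defining relations of $St(R)$ hold
in $\Delta$. $\blacktriangle$

\medskip
By Lemma \ref{quot}, we have an $S$-epimorphism $\Delta\to E(R)$ with central kernel. For every maximal
ideal $\mm$ of $R$, the subgroup $\Delta_\mm$ is $S$-invariant, and $\Delta/\Delta_\mm\cong E(R/\mm)$ is
simple.

\section{Proof of the theorems}

Theorems \ref{tha} and \ref{thb} will follow from the next assertion.

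\begin{theorem}\label{main}
The subgroup $\Delta$ is normal in $W$, and so is $\Delta_\mm$ for every maximal ideal $\mm$ of $R$.
\end{theorem}

{\it Proof.} As $G=[G,S]$, the group $W$ is generated by $D$. We proceed in four steps.

{\it Step 1: $\Psi^z$ normalizes $\Delta$ for every $z\in D$.} Let $z\in D_k$ and
$\{i,j,k\}=\{1,2,3\}$. Each element of $\Psi^z$ has the form
$$h^2=hh^t\cdot[h,t]^{-1},\qquad h\in\Psi^z .$$
The element $t=w_{\bt_i}^2$ is a product of elements of $X_{\pm\bt_i}$. For $g\in C_G(\Psi)$ and
$y\in X_{\pm\bt_i}$, we have $[h,gy]=[h,g][h^g,y]$ and $[h^g,y]\in A(\bt_0,\pm\bt_i)$. By induction,
$[h,t]\in\Delta$.

Next, let $y\in X_{\pm\bt_i}$. By Proposition \ref{inv}, we have $[h^t,y]=[h,y]^t=[h,y]^{-1}$. This
element commutes with $h^t\in\Psi^{z^t}$, by (\ref{bil}). Therefore
$$[hh^t,y]=[h,y]^{h^t}[h^t,y]=1 .$$
So $hh^t$ centralizes $X_{\pm\bt_i}$ and, in the same way, $X_{\pm\bt_j}$. By Lemma \ref{prop_A}(ii), it
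normalizes each of the four groups $A(\pm\bt_i,\pm\bt_j)$. Together these contain $U_\delta$ for all
sixteen roots $\delta=\frac12(\pm\bt_0\pm\bt_1\pm\bt_2\pm\bt_3)$. So they generate $\Delta$, by Lemma
\ref{roots}(iii). Hence $hh^t$ normalizes $\Delta$, and so does $h^2$.

{\it Step 2: $\Delta$ and $\Delta^z$ normalize each other for every $z\in D$.} By Lemma
\ref{roots}(iii), $\Delta$ is generated by the conjugates $\Psi^u$, $u\in\Delta$. Hence $\Delta^z$ is
generated by the groups $\Psi^{uz}=(\Psi^{z'})^u$, where $z'=uzu^{-1}\in D$. Each of them normalizes
$\Delta$ by Step 1. Conjugating by the involution $z$, we see that $\Delta$ also normalizes $\Delta^z$.

{\it Step 3: $\Delta^z=\Delta$ for every $z\in D$.} Conjugating by $S$, we may assume that $z\in D_1$.
Put $e=\s_2$ and $f=z^e$. For $r\in R$, put
$$m_r=[x_{\bt_1}(r),e]=x_{\bt_1}(-r)\,x_{\bt_3}(r).$$
Lemma \ref{tri} for the triangle $(e,z,f)$ gives
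\begin{equation}\label{key}
m_r=m_r^z\,m_r^f .
\end{equation}
Suppose that the normal subgroup $\Delta\cap\Delta^z$ of $\Delta$ is proper. By Lemma \ref{quot}, it lies
in some $\Delta_\mm$. By Step 2, $[\Delta,\Delta^z]\leqslant\Delta_\mm$. Now $e$ normalizes $\Delta$ and
$\Delta_\mm$, and $(\Delta^z)^e=\Delta^f$. So $[\Delta,\Delta^f]\leqslant\Delta_\mm$ as well. By
(\ref{key}), the image of $m_1$ in the simple group $E(R/\mm)$ is central, hence trivial. This is false.
Thus $\Delta\leqslant\Delta^z$, and equality follows because $z^2=1$.

{\it Step 4: $\Delta_\mm^z=\Delta_\mm$ for every $z\in D$.} We keep the notation of Step 3. The group
$\Delta_\mm^z$ is a maximal normal subgroup of $\Delta$. By Lemma \ref{quot}, it equals
$\Delta_{\mathfrak n}$ for some maximal ideal $\mathfrak n$. Since $e$ normalizes $\Delta_\mm$ and
$\Delta_{\mathfrak n}$, we also have $\Delta_\mm^f=\Delta_{\mathfrak n}$. If $r\in\mm$, then
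$m_r\in\Delta_\mm$. So (\ref{key}) gives $m_r\in\Delta_{\mathfrak n}$, which means that
$r\in\mathfrak n$. Hence $\mathfrak n=\mm$. $\blacktriangle$

\medskip
{\it Proof of Theorem \ref{thb}.} By Theorem \ref{main} and (T1), $\M(\Delta)$ is a normal subloop of $Q$
containing $M$. So $N\leqslant\M(\Delta)$. Conversely, the kernel of $G=\D(Q)\to\D(Q/N)$ contains
$\Gamma$. It therefore contains $\Delta$, which is the normal closure of $\Psi$ in $\Delta$. Thus
$N=\M(\Delta)$.

The map $\Delta\to E(R)$ induces an epimorphism $N\to M(R)$, and this is the natural embedding on
$M(\Lambda)$. If $c$ is in its kernel, then $c$, $c^\r$, $c^{\r^2}$ are central in $\Delta$ and have
product $1$. The multiplication formula shows that $c.n=n.c=cn$ for all $n\in N$, and that $c$ associates
with any two elements of $N$. So $c$ is central in $N$. $\blacktriangle$

\medskip
It is shown in \cite{gz_syl} that a nonassociative minimal normal subloop of a finite Moufang loop is
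simple. Here is a version for infinite loops.

\begin{corollary}\label{minimal}
Let $N$ be a minimal normal subloop of a Moufang loop $Q$. If $N$ contains $M(\Lambda)$, then
$N\cong M(K)$ for a field $K$ containing $\Lambda$.
\end{corollary}

{\it Proof.} By minimality, $N$ is the normal closure of $M(\Lambda)$, so $N=\M(\Delta)$. Let $\mm$ be a
maximal ideal of $R$ and put $K=R/\mm$. The kernel of the epimorphism $N\to M(K)$ is $\M(\Delta_\mm)$. It
is normal in $Q$ by Theorem \ref{main}, so it is trivial. If $\lambda\in\Lambda\cap\mm$, then
$[x_{\bt_1}(\lambda),\s_3]$ lies in this kernel, whence $\lambda=0$. $\blacktriangle$

\medskip
{\it Proof of Theorem \ref{tha}.} Apply Corollary \ref{minimal} with $N=Q$ and $\Lambda=F$.
$\blacktriangle$

\begin{corollary}
(i) A simple Moufang loop is a Paige loop of characteristic other than $2$ if and only if it contains
$M(\ZZ[\frac12])$ or $M(\F_p)$ for some odd prime $p$.

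(ii) A periodic simple Moufang loop that contains $M(\F_p)$, with $p$ odd, is locally finite.
\end{corollary}

{\it Proof.} Item (i) follows from Corollary \ref{minimal}. In (ii), the loop is $M(K)$, which contains
$K^*/\{\pm1\}$. So $K^*$ is periodic, and $K$ is algebraic over $\F_p$. $\blacktriangle$

\section{Equations over Paige loops}

We keep the notation of the last two sections. The homomorphisms $N\to M(R/\mm)$ extend to the whole loop
$Q$ once the field is enlarged.

\begin{theorem}\label{retr}
Let $\mm$ be a maximal ideal of $R$ and let $K=R/\mm$. Then the epimorphism $N\to M(K)$ extends to a
homomorphism $Q\to M(\ov K)$.
\end{theorem}

{\it Proof.} By Theorem \ref{main}, the group $W$ acts on $\Delta/\Delta_\mm=E(K)$. Write $\bar g$ for the
automorphism induced by $g\in W$. The elements of $S$ induce the graph automorphisms. By Lemma
\ref{known}(iii), for each $z\in D_i$ there is $j$ with $\bar z\in\widetilde E(K)\s_j$. We claim that
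$j=i$.

Suppose not. The group $\widetilde E(K)\la\s_j\ra$ is the projective group of similitudes of the norm form
of the split octonions over $K$. Under this identification, the $E(K)$-conjugates of $\s_j$ are the
images of the reflections in vectors of norm $1$ \cite{nv,hal_mem}. By (\ref{cube}), $\bar z$ is
conjugate to $\s_j$ in $\la\bar z,\s_j\ra$. So $\bar z$ is the image of the reflection in some
nonsingular vector $v$. The space $v^\perp$ is nondegenerate and isotropic, and hence contains a vector
$u$ of norm $1$. Choose $e\in D_j$ such that $\bar e$ is the image of the reflection in $u$. Then
$\bar z\bar e$ has order $2$, contrary to (\ref{cube}). This proves the claim.

The group $G=[G,S]$ is generated by the elements $z\s_i$ with $z\in D_i$, $i=1,2,3$. So $g\mapsto\bar g$
is an $S$-homomorphism $G\to\widetilde E(K)\leqslant E(\ov K)$ extending $\Delta\to E(K)$. It induces the
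required homomorphism of loops. $\blacktriangle$

\medskip
By a {\it loop equation} over $M(F)$ we mean an equality of two loop words in unknowns and elements of
$M(F)$.

\medskip
{\it Proof of Theorem \ref{thc}.} Suppose that the system has a solution in $Q\geqslant M(F)$. Apply
Theorem \ref{retr} with $\Lambda=F$. We obtain a field $K\supseteq F$ and a homomorphism $Q\to M(\ov K)$
that is the natural embedding on $M(F)$. So the system has a solution in $M(\ov K)$.

Represent the coefficients and this solution by octonions of norm $1$. Each equation $u=v$ becomes
$u=\varepsilon v$ for some sign $\varepsilon$. The inverse of an octonion of norm $1$ is its conjugate.
Hence these equalities, together with the norm conditions, form a system of polynomial equations over $F$
in the coordinates of the unknowns. This system is solvable in $\ov K$. By Hilbert's Nullstellensatz, it
is solvable in a finite extension of $F$. $\blacktriangle$

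\end{document}
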